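\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\eq}{\triangleq}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}\,}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf Sharp bounds on the length of cover-free $(s,2)$-codes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A cover-free $(s,\ell)$-code is the incidence matrix of $t$ sets such that no
intersection of $\ell$ of them lies in the union of $s$ of the others. A trivial code
of length $\binom t\ell$ always exists. For $\ell=1$, the question of when it can be
beaten is the Erd\H os--Frankl--F\"uredi problem, solved in 2026. We answer this
question for $\ell=2$, the case of key distribution patterns. The trivial code is
optimal up to $t=(\sqrt2+o(1))s^{3/2}$ and no further, and for all $t\le s^2$ the
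minimal length is $(1+o(1))\min\{\binom t2,s^3\}$. In particular, inversive planes are
asymptotically optimal. We also prove the conjecture of D'yachkov, Vorob'ev,
Polyanskii and Shchukin that the rate of disjunctive $s$-designs is less than $1/s$ for
every $s\ge3$.
\end{abstract}

\section{Notation, definitions and results}

We write $[t]\eq\{1,\dots,t\}$ and denote the binary entropy function by $h$. A
\emph{code} of length $N$ and size $t$ is a binary $N\times t$ matrix. The indices of
its columns are called \emph{points}, and a row is identified with the set
$B\subseteq[t]$ of points in which it has a one. A set of points \emph{hits} a row if
it intersects it.

\medskip
\textbf{Definition 1} \cite{mp88}. Let $t\ge s+\ell$. A code is a \emph{cover-free
$(s,\ell)$-code} (CF $(s,\ell)$-code) if for all disjoint sets
$\mathcal S,\mathcal L\subset[t]$ with $|\mathcal S|\le s$ and $|\mathcal L|=\ell$ some
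row contains $\mathcal L$ and is not hit by $\mathcal S$. The least length of such a
code of size $t$ is denoted by $N(t,s,\ell)$. A CF $(s,1)$-code is called a
\emph{disjunctive $s$-code} \cite{ks64}.

\medskip
The \emph{trivial} code, whose rows are all $\ell$-subsets of $[t]$, shows that
$N(t,s,\ell)\le\binom t\ell$.

\medskip
\textbf{Definition 2.} The \emph{threshold} $T(s,\ell)$ is the least $t\ge s+\ell$ for
which $N(t,s,\ell)<\binom t\ell$.

\medskip
For $t\to\infty$ the function $N(t,s,\ell)$ is studied in \cite{dvps}, where the upper
and lower bounds on the rate differ by a factor of order $\log s$. The present paper
does not close that gap. Its main result concerns codes whose size is polynomial in
$s$, where for $\ell=2$ we obtain bounds that agree in the leading constant.

\subsection{The threshold for disjunctive $s$-codes}

In group testing, $T(s,1)$ is the smallest population for which a disjunctive $s$-code
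uses fewer tests than individual testing. Affine planes give
$T(s,1)\le(1+o(1))s^2$, and Erd\H os, Frankl and F\"uredi \cite{eff85} conjectured in
1985 that this is sharp. Bassalygo's bound (see \cite{dr82}) gives the constant $1/2$,
which Shangguan and Ge \cite{sg16} raised to $(15+\sqrt{33})/24$. In 2026 Huang and
Liu \cite{hl26} proved that
\begin{equation}\label{eff}
T(s,1)=(1+o(1))\,s^2,
\end{equation}
and Hu and Zhang \cite{hz26} proved the strong form of the conjecture.

\subsection{Bounds on the length of CF $(s,\ell)$-codes, $\ell\ge2$}

Mitchell and Piper \cite{mp88} introduced CF $(s,2)$-codes as key distribution
patterns. The points are users, the rows are keys, and every two users must share a key
that is unknown to any given coalition of $s$ other users. The trivial code gives each
pair its own key, so $T(s,2)$ is the size of the smallest network in which keys can be
saved. The same codes govern nonadaptive search for at most $s$ defective complexes of
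size at most two: the optimal number of tests lies between $N(t,s-1,2)$ and
$N(t,s,2)$ \cite{dvmt02}.

The classical construction comes from $3$-designs \cite{mp88}. An inversive plane of
prime power order $q$ has $q^2+1$ points and $q^3+q$ circles. Every two points lie on
$q+1$ circles, and any third point lies on exactly one of these. Hence
\begin{equation}\label{inv}
N(t,s,2)\le q^3+q\qquad\text{if } s\le q,\quad t\le q^2+1 .
\end{equation}
Lower bounds on $N(t,s,\ell)$ were obtained in \cite{e96,q99,swz00,dvmt02,ab16}. The
work closest to our range is that of Abdi and Bshouty \cite{ab16}, whose bounds for
large $s$ are accurate up to constant or logarithmic factors. As far as we know, the
leading constant of $T(s,\ell)$ has not been determined for any $\ell\ge2$. Its order
can be found by standard arguments, which we record because the lower bound is needed
later.

\medskip
\textbf{Proposition 1.} \emph{If $t^\ell\le(s/2)^{\ell+1}/(\ell+1)!$, then
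$N(t,s,\ell)=\binom t\ell$. On the other hand,
$T(s,\ell)\le((\ell!)^{1/\ell}+o(1))\,s^{1+1/\ell}$ for fixed $\ell\ge2$ and
$s\to\infty$.}

\medskip
For the first claim it suffices to show that
$\sum_{B\supseteq\mathcal L}\binom{|B|}{\ell}^{-1}\ge1$ for every $\ell$-set
$\mathcal L$, and then to sum over $\mathcal L$. This is clear if $\mathcal L$ is a
row. Otherwise choose $\lceil s/2\rceil$ independent uniform points outside
$\mathcal L$. They must miss at least $s/2$ of the rows containing $\mathcal L$. A row
of size $\ell+k$, $k\ge1$, is missed with probability at most
$e^{-ks/2t}\le\ell!\,(2t/ks)^\ell$, and $\binom{\ell+k}{\ell}\le(\ell+1)k^\ell$. So the
sum is at least $(s/2)^{\ell+1}/((\ell+1)!\,t^\ell)\ge1$.

For the second claim take a prime $q>s$ with $q=(1+o(1))s$, and take $t\le q^2$ points
of $\mathbb F_q^2$. As rows use the graphs of the polynomials of degree at most $\ell$,
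together with all $\ell$-sets that have two points on a vertical line. Any other
$\ell$-set lies on $q$ graphs, and a further point hits at most one of them. The length
is at most $q^{\ell+1}+\binom\ell2\frac{q}{t-1}\binom t\ell$, which gives the claim.

\medskip
The main result of the paper is proved in Section 2.1.

\medskip
\textbf{Theorem 1.} \emph{For CF $(s,2)$-codes the following statements hold.}

\textbf{1.} \emph{For every $\eps>0$, all $s\ge s_0(\eps)$ and all $t\ge s+2$,}
\begin{equation}\label{main}
N(t,s,2)\ \ge\ \min\left\{\binom t2,\ (1-\eps)s^3\right\}.
\end{equation}

\textbf{2.} \emph{If $s\to\infty$, then, uniformly in $s+2\le t\le s^2$,}
$$
N(t,s,2)=(1+o(1))\min\left\{\binom t2,\ s^3\right\}.
$$

\textbf{3.} \emph{If $s\to\infty$, then $T(s,2)=(\sqrt2+o(1))\,s^{3/2}$.}

\medskip
The rows through a fixed point of a CF $(s,2)$-code form a disjunctive $s$-code.
Applying \eqref{eff} to it is not enough, since for $t$ of order $s^{3/2}$ this only
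shows that the point lies in at least $t-1$ rows. We need an inequality that takes the
sizes of the rows into account. It is proved in Section 2.2, without the use of
\cite{hl26,hz26}.

\medskip
\textbf{Theorem 2.} \emph{For every $\eps>0$ there is $A$ with the following property.
Consider a disjunctive $s$-code of size $n$, where $s\ge A$ and $n\ge As$. Let $Y$ be
the set of points $y$ such that $\{y\}$ is not a row. Then}
\begin{equation}\label{weighted}
\sum_{B:\,|B|\ge2}\frac1{|B|+1}\ \ge\ (1-\eps)\,\frac{|Y|\,s^3}{n^2}.
\end{equation}

\textbf{Remark 1.} Theorem 2 would follow if every family of large subsets of $[n]$
with hitting number $\tau$ satisfied $\sum|B|^{-2}\ge\tau^3/n^2$. This is false. Divide
$[n]$ into $3k$ equal parts, group the parts in triples, and take the three pairwise
unions within each triple. Then $\tau=2k$ and
$\sum|B|^{-2}=\frac{27}{32}\tau^3/n^2$. The proof must therefore compare the rows
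through different points.

\medskip
\textbf{Remark 2.} For $\ell\ge3$ we do not know whether the constant
$(\ell!)^{1/\ell}$ in Proposition 1 is sharp.

\subsection{Disjunctive search designs}

\textbf{Definition 3} \cite{ks64}. A code is a \emph{disjunctive $s$-design} if
different $s$-sets of columns have different Boolean sums. Let $N(t,=s)$ be the least
length of an $s$-design of size $t$, and let
$R(=s)\eq\limsup_{t\to\infty}\log_2t/N(t,=s)$.

\medskip
Counting the outcomes gives $R(=s)\le1/s$. The inequality is known to be strict for
$s=2$ \cite{cs98} and for $s\ge11$ \cite{dvps}. Strictness for $3\le s\le10$ is
conjectured in \cite[Section 1.4]{dvps}. We confirm this in Section 2.3.

\medskip
\textbf{Theorem 3.} \emph{For every $s\ge3$ we have $R(=s)<1/s$.}

\medskip
The proof is short. Its combinatorial part is F\"uredi's argument for
$2$-cancellative families \cite{f12} (see also \cite{st20}), which builds on the own
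subsets of \cite{eff85}. For $s=3$ F\"uredi's bound is already sufficient. The
additional step is that the rate $1/s$ determines the weight of the columns.

\section{Proofs of the theorems}

\subsection{Proof of Theorem 1}

\textbf{Proof of statement 1.} Take $A$ from Theorem 2 and put $n\eq t-1$. If $n<As$
and $s$ is large, then $N(t,s,2)=\binom t2$ by Proposition 1. Let $n\ge As$, and
consider a CF $(s,2)$-code of length $N$. Fix a point $x$, keep the rows that contain
$x$, and delete $x$ from them. This gives a disjunctive $s$-code of size $n$. With $Y$
as in Theorem 2, the rows of the original code satisfy
$$
\sum_{B\ni x}\frac1{|B|}\ \ge\ \frac{n-|Y|}2+(1-\eps)\frac{|Y|s^3}{n^2}
\ \ge\ \min\left\{\frac n2,\ (1-\eps)\frac{s^3}n\right\}.
$$
The sum of the left side over all $t$ points is at most $N$. This proves \eqref{main}.

\textbf{Proof of statements 2 and 3.} Apply \eqref{inv} with the least prime $q\ge s$.
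It gives $N(t,s,2)\le(1+o(1))s^3$ for $t\le s^2$. Both statements follow from this
bound, the trivial bound and \eqref{main}.

Theorem 1 is proved. $\square$

\subsection{Proof of Theorem 2}

The plan is to hit all rows through a point $y\in Y$ with about $\frac23s$ points that
are spread evenly over $[n]$, and with one further point for each group of rows that
survives. Lemmas 1 and 2 treat a single group of strongly overlapping rows. Lemma 3
assembles the choices made for the different groups.

\subsubsection{Three lemmas}

Suppose that positive numbers $a_i$ are given. For a finite set $S$ of indices put
$$
\Phi(S)\eq\Big(\sum_{i\in S}a_i^{-2}\Big)^{1/2}.
$$

\textbf{Lemma 1.} \emph{Consider a finite indexed family of sets $\sigma\subseteq S$
with weights $\lambda_\sigma>0$, such that $\sum_{\sigma\ni i}\lambda_\sigma\ge a_i$
for all $i\in S$. Then there is a random subfamily that always covers $S$ and contains
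each $\sigma$ with probability at most $\lambda_\sigma\Phi(S)$.}

\medskip
\textbf{Proof.} By linear programming duality it suffices to show the following: for
any costs $w_\sigma\ge0$, some cover of $S$ costs at most $\Phi(S)W$, where
$W\eq\sum\lambda_\sigma w_\sigma$. We use induction on $|S|$, the cases $|S|\le1$ being
clear. Scale $a$ and $\lambda$ so that $\Phi(S)=1$, and put $v_i\eq1/a_i$. Then
$\sum v_i^2=1$. The first case below is a greedy step in the manner of \cite{c79}, and
the second is a local-ratio step in the manner of \cite{be85}.

\emph{Case 1: $v_i^2\le5/16$ for all $i$.} Put $p_i\eq1-\sqrt{1-v_i^2}$ and
$p(\sigma)\eq\sum_{i\in\sigma}p_i$. Then
$$
\sum_\sigma\lambda_\sigma p(\sigma)\ge\sum_i\frac{p_i}{v_i}=\sum_if(v_i^2),
\qquad f(x)\eq\frac{\sqrt x}{1+\sqrt{1-x}} .
$$
With $k=\sqrt{1-x}$ we have $(2f'(x))^{-2}=k^2(1-k)(1+k)^3$, which decreases in $k$ on
$[0.8,1]$. So $f$ is concave on $[0,5/16]$. The sum $\sum f(v_i^2)$ is therefore at
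least its value at a vertex of the admissible polytope, namely
$3f(5/16)+f(1/16)>3\cdot0.305+0.125>1$.

It follows that some nonempty $\sigma$ has $w_\sigma\le Wp(\sigma)$. By induction,
$S\setminus\sigma$ can be covered at cost at most
$W(1-\sum_{i\in\sigma}v_i^2)^{1/2}$. This is at most $W(1-p(\sigma))$, because the
function $1-\sqrt{1-x}$ is superadditive. The total cost is at most $W$.

\emph{Case 2: $v\eq v_j$ satisfies $v^2>5/16$ for some $j$.} Put
$k\eq\sqrt{1-v^2}$, so that $0<k<0.83$. We may assume that the cheapest cover of $S$
costs exactly $1$, and must show that $W\ge1$. Let $m\le1$ be the least cost of a set
containing $j$. Define new costs $w'_\sigma$ by subtracting $m^2$ from the cost of each
set containing $j$. Then $w'_\sigma\ge(1-m)w_\sigma$ for all $\sigma$.

Every cover of $S\setminus\{j\}$ has new cost at least $1-m$. Indeed, if it covers $j$,
then its old cost is at least $1$. If it does not, then its cost is unchanged, and
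adding a set of cost $m$ completes it to a cover of $S$. By induction,
$1-m\le k(W-m^2/v)$, that is,
$$
W\ \ge\ \frac{m^2}v+\frac{1-m}k .
$$
If $v\ge2k$, the right side decreases in $m\in[0,1]$, so $W\ge1/v\ge1$. If $v<2k$, then
$k>0.4$, and the right side is at least $1/k-v/(4k^2)$. This is at least $1$ exactly
when $16k^2(1-k)-1-k\ge0$. The last polynomial is concave on $[0.4,0.83]$ and positive
at both ends. $\square$

\medskip
\textbf{Lemma 2.} \emph{Let $V$ be a finite index set with numbers $a_i>0$ and
$d_i\ge0$. Let subsets of $V$ arrive during the time interval $[0,1]$ according to
independent Poisson processes, so that the subsets containing $i$ have total rate
$\frac23d_i$. Let $S$ be the set of indices that lie in no arriving subset. Then there
is a function $m(S)\in[0,1]$ such that}
$$
\E[m(S)\Phi(S)]\le\frac23,\qquad \E[1-m(S)]\le\frac Q3,\qquad\text{\emph{where}}\quad
Q\eq\sum_{i\in V}\frac1{a_i(a_i+d_i)} .
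$$

\textbf{Proof.} By linear programming duality it suffices to prove that for every
$\mu>0$
\begin{equation}\label{dual}
\E\min\{1,\mu\Phi(S)\}\ \le\ \frac{2\mu+Q}3 .
\end{equation}
Let $S(u)$ be the set of indices not yet covered at time $u$, and put
$$
z_i(u)\eq\frac{\mu}{a_i+\mu d_i(1-u)/2},\qquad
Z(u)\eq\Big(\sum_{i\in S(u)}z_i(u)^2\Big)^{1/2}.
$$
Then $Z(1)=\mu\Phi(S)$. We claim that $\min\{1,Z(u)\}$ is a supermartingale. It is
enough to consider the states with $0<Z<1$. Since $z_i'=d_iz_i^2/2$, between arrivals
$Z$ grows at rate $\sum_{i\in S(u)}d_iz_i^3/(2Z)$. By superadditivity, an arrival
decreases $Z$ by at least the sum, over the newly covered indices $i$, of
$$
Z-\sqrt{Z^2-z_i^2}=\frac{z_i^3}{Z^2\,v(1+\sqrt{1-v^2})}\ \ge\ \frac{3z_i^3}{4Z},
\qquad v\eq\frac{z_i}Z .
$$
Here we used $v(1+\sqrt{1-v^2})\le3\sqrt3/4<4/3$ and $Z<1$. Multiplying by the rate
$\frac23d_i$ and summing over $i$ proves the claim. So the left side of \eqref{dual} is
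at most $\zeta\eq\min\{1,Z(0)\}$.

If $\mu\ge1$, then $(a_i+\mu d_i/2)^2\ge a_i(a_i+d_i)$, and therefore
$\zeta\le Z(0)^{2/3}\le(\mu^2Q)^{1/3}\le(2\mu+Q)/3$. If $\mu<1$, then
$$
\Big(a_i+\frac{\mu d_i}2\Big)^2=\Big(\Big(1-\frac\mu2\Big)a_i+\frac\mu2(a_i+d_i)\Big)^2
\ge\mu(2-\mu)\,a_i(a_i+d_i).
$$
Hence $Q\ge(2/\mu-1)\zeta^2$, and
$2\mu+Q\ge2\mu+2\zeta^2/\mu-\zeta^2\ge4\zeta-\zeta^2\ge3\zeta$. $\square$

\medskip
The next lemma relies on Kahn's fractional form \cite{k96} (see also \cite{kk97}) of
the Frankl--R\"odl--Pippenger theorem:

\begin{quote}
For all $\Delta$ and $\delta>0$ there is $\alpha_0>0$ with the following property.
Suppose that the edges of a hypergraph have size at most $\Delta$ and carry nonnegative
weights. Suppose that the edges through any vertex have total weight at least $1$, and
that the edges through any two vertices have total weight at most $\alpha_0$. Then the
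vertices can be covered by a number of edges that is at most $1+\delta$ times the total
weight.
\end{quote}

\textbf{Lemma 3.} \emph{For all $\Delta$, $D$ and $\rho_0,\delta\in(0,1)$ there is
$\alpha>0$ with the following property. Let $\Sigma$ be a family of $g$-subsets of
$[n]$ such that each point lies in at most $\Delta$ members and any two members share
at most $\alpha g$ points. Let $\A\subseteq\Sigma$ be a random subfamily that contains
each member with the same probability $\rho\ge\rho_0$. Suppose that there is a graph on
$\Sigma$, of maximum degree at most $D$, such that the restrictions of $\A$ to any two
disjoint subfamilies with no edge between them are independent. Then the expected
least number of points that hit all members of $\A$ is at most}
$$
(1+\delta)\frac{\rho n}g+\delta|\Sigma| .
$$

\textbf{Proof.} Call a point \emph{good} if it does not lie in two adjacent members.
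At most $D\alpha g|\Sigma|$ points are not good, so the average fraction of such points
in a member is at most $\Delta D\alpha$. Let $\xi_\sigma\eq1/\rho$ for $\sigma\in\A$
and $\xi_\sigma\eq0$ otherwise. Give each good point $x$ the weight
$\frac\rho g\prod_{\sigma\ni x}\xi_\sigma$, and give the other points weight $0$. The
expected total weight is at most $\rho n/g$.

If $\sigma\in\A$, then the total weight of $\sigma$ equals
$$
L_\sigma\eq\frac1g\sum_{x\in\sigma\text{ good}}\ \
\prod_{\sigma'\ni x,\ \sigma'\ne\sigma}\xi_{\sigma'} .
$$
Each product has mean $1$, is at most $\rho^{-\Delta}$, and is pairwise independent of
all but at most $\Delta(D+1)\alpha g$ of the products in this sum. So $\E L_\sigma$ is
the fraction of good points in $\sigma$, and the variance of $L_\sigma$ is at most
$\Delta(D+1)\alpha\rho^{-2\Delta}$. If $\alpha$ is small, the inequalities of Markov
and Chebyshev show that the expected number of members with $L_\sigma<1-\delta/4$ is at
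most $\delta|\Sigma|$. Use one point for each of them.

Regard the remaining members of $\A$ as vertices and the points as edges, and divide
the weights by $1-\delta/4$. Every vertex now has weight at least $1$, and every pair
of vertices has weight at most $2\alpha\rho^{-\Delta}$. Kahn's theorem, applied with
$\delta/4$, completes the proof. $\square$

\subsubsection{Derivation of inequality (\ref{weighted})}

Fix $0<\eps<1/10$. We prove \eqref{weighted} with $O(\eps)$ in place of $\eps$, where
the implied constants are absolute. Put
$$
b\eq n/s,\qquad c_B\eq|B|/b,\qquad I\eq|Y|\,s .
$$
Both $s$ and $b$ are assumed to be sufficiently large in terms of $\eps$. We consider
only rows with $|B|\ge2$, and we may assume that they are distinct and that
$Y\ne\varnothing$. We may also assume that the left side of \eqref{weighted} is at most
$|Y|s^3/n^2=I/b^2$. Then
\begin{equation}\label{basic}
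\sum_B|B|\,c_B^{-2}=b\sum_Bc_B^{-1}=b^2\sum_B|B|^{-1}\le2I .
\end{equation}

For each $y\in Y$ we shall hit all rows through $y$ by points different from $y$. The
number of points used, summed over $y\in Y$, is called the \emph{cost}. Since the code
is disjunctive, the total cost is at least $I$. Any single row through $y$ can be hit
at cost $1$. Where points are chosen at random, we fix an outcome whose cost does not
exceed the expectation.

\medskip
\textbf{Step 1. Small and large rows.} Choose $C\ge1$ such that
$e^{-\eps c/2}\le\eps c^{-2}$ for all $c\ge C$. By \eqref{basic}, hitting the rows with
$c_B<\eps$ one by one costs at most $2\eps^2I$. For each $y$, choose
$\lceil\eps s\rceil$ independent uniform points different from $y$. They miss a row
with $c_B>C$ with probability at most $e^{-\eps c_B/2}\le\eps c_B^{-2}$. So all such
rows can be hit at cost $O(\eps)I$.

From now on, a \emph{row} means a row with $\eps\le c_B\le C$. Let $n_y$ be the number
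of rows through $y$. By \eqref{basic},
\begin{equation}\label{counts}
\sum_{y\in Y}n_y\le2C^2I,\qquad\text{and there are at most }2CI/b\text{ rows.}
\end{equation}

\textbf{Step 2. Points of large degree.} Let $\Delta\eq\lceil C^2/\eps\rceil$. For each
$y$, keep choosing a point different from $y$ that hits at least $\Delta$ of the
remaining rows through $y$, as long as such a point exists. This costs at most
$2\eps I$. Let $\R^0_y$ be the family of rows that remain. Each point different from
$y$ lies in fewer than $\Delta$ of them.

\medskip
\textbf{Step 3. Choice of a scale.} To each $\eta\in(0,1]$ we attach the following
constants, which depend only on $\eps$ and $\eta$:
\begin{itemize}
\item a number $K\ge1$ such that, in any graph of maximum degree at most
$2\Delta C/\eta$, a vertex lies in at most $K$ connected sets of size at most $\Delta$,
and these sets together contain at most $K$ vertices;
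\item an integer $M$ such that $(1-\eps\eta/(2C^3))^M\le\eps/C^2$;
\item $\gamma\eq\eps^2/(4CK)$ and $\beta\eq\eps\gamma/(MC^2)$;
\item a positive number $\eta'<\min\{\eta,\gamma\}$, small enough for the application
of Lemma 3 in Step 7.
\end{itemize}
Two distinct rows form an \emph{intermediate pair} if $\eta'b\le|B\cap B'|<\eta b$.

The sum of $|(B\cap B')\setminus\{y\}|$ over all $y\in Y$ and all pairs of distinct
rows $B,B'\in\R^0_y$ is at most $\Delta Cb\sum n_y\le2\Delta C^3bI$. Consider the first
$\lceil2\Delta^2C^4/\eps^3\rceil$ terms of the sequence $\eta_1=1$,
$\eta_{j+1}=\eta_j'$. The intervals $[\eta_j',\eta_j)$ are disjoint. So for one of
these terms, which we fix and call $\eta$, the intermediate pairs contribute at most
$\eps^3bI/(C\Delta)$ to the sum. Only finitely many values of $\eta$ can occur, so we
may assume that $b$ is large in terms of all the constants above.

For a given $y$, a point different from $y$ is \emph{ignored} if it lies in both rows
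of an intermediate pair from $\R^0_y$. Let $w(y,B)$ be the number of ignored points in
$B$. An ignored point lies in fewer than $\Delta$ rows of $\R^0_y$, and so
\begin{equation}\label{ignored}
\sum_{y\in Y}\ \sum_{B\in\R^0_y}w(y,B)\ \le\ \eps^3bI/C .
\end{equation}

\textbf{Step 4. Twins and cores.} Two distinct rows are \emph{twins} if
$|B\cap B'|\ge\eta b$. By Step 2, a row of $\R^0_y$ has at most
$\Delta Cb/(\eta b-1)\le2\Delta C/\eta$ twins in $\R^0_y$. The \emph{core} $B^*$ of a
row $B$ is the set of points of $B\cap Y$ that lie in at most $M$ twins of $B$. It does
not depend on $y$. Put $c_B^*\eq|B^*|/b$.

For each $y$, let every row through $y$, independently with probability $\eps/C^2$,
contribute one uniformly chosen point of it that is different from $y$. If
$y\in B\setminus B^*$, then more than $M$ twins of $B$ pass through $y$. Each of them
contributes a point of $B$ with probability at least $\eps\eta/(2C^3)$. So $B$ is
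missed with probability at most $\eps/C^2$. By \eqref{counts}, at cost $4\eps I$ we
can hit, for every $y$, all rows $B$ with $y\in B\setminus B^*$.

\medskip
\textbf{Step 5. Clusters.} This is the step that compares different points $y$. Twins
$B,B'$ are \emph{close} if $|B^*\cap B'^*|\ge\beta b$. Each point of $B^*$ lies in at
most $M$ twins of $B$. Hence, in the whole code, $B$ has at most $MC/\beta$ close
twins, and at most $MC/\gamma$ twins $B'$ with $|B^*\cap B'|\ge\gamma b$. Call a point
$y$ \emph{exceptional for $B$} if at least one of the following holds:
\begin{itemize}
\item[(i)] $y$ is the only common point of some family of at most $\Delta$ rows that
includes $B$ and is connected in the graph of close twins;
\item[(ii)] $y\in B^*\cap B'^*$ for some twin $B'$ of $B$ that is not close and
satisfies $|B^*\cap B'|\ge\gamma b$.
\end{itemize}
The graph of close twins has bounded degree, so for a given $B$ the number of points of
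type (i) is bounded independently of $b$. The number of points of type (ii) is at most
$(MC/\gamma)\beta b=\eps b/C$. By \eqref{counts}, at cost $4\eps I$ we can hit, for
every $y$, all rows for which $y$ is exceptional.

Let $\R_y$ consist of the rows $B\in\R^0_y$ such that $y\in B^*$ and $y$ is not
exceptional for $B$. The connected components of the graph of close twins on $\R_y$ are
called \emph{clusters}. By (i), every connected family of at most $\Delta$ rows of
$\R_y$ has a common point different from $y$. By Step 2, such a family cannot have
$\Delta$ members. So each cluster has fewer than $\Delta$ rows, and \emph{all rows of a
cluster can be hit by a single point different from $y$}.

\medskip
\textbf{Step 6. Slots.} Fix $y\in Y$. For a point $x\ne y$ that is not ignored,
consider the twin graph on the rows of $\R_y$ that contain $x$. Its connected
components are called the \emph{types} of $x$. Put $g\eq\lceil\gamma b\rceil$. For each
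family of rows $\pi$, divide the points that have $\pi$ as one of their types into
disjoint groups of size $g$, leaving fewer than $g$ points over. These groups are the
\emph{slots} of type $\pi$. Any point of such a slot hits all rows of $\pi$. Let
$\Sigma_y$ be the family of all slots.

A point lies in fewer than $\Delta$ slots. A row belongs to the types of at most
$C/\gamma$ slots, because these slots are disjoint subsets of the row. In particular,
$|\Sigma_y|\le n_yC/\gamma$. If two slots share a point $x$, then their types are
different components for $x$. These types contain rows $B$ and $B'$ that are not twins
and, as $x$ is not ignored, do not form an intermediate pair. So the two slots share
fewer than $\eta'b\le(\eta'/\gamma)g$ points.

A slot is \emph{pure} if its type is contained in one cluster, and \emph{mixed}
otherwise. For $B\in\R_y$ let $a_B$ be $g/b$ times the number of pure slots whose type
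contains $B$. Define $d_B$ in the same way for mixed slots.

The row $B$ belongs to at most $K$ types. So all but at most $1+w(y,B)+Kg$ of its
points lie in a slot whose type contains $B$. Suppose that $x\in B^*$ lies in a mixed
slot of this kind. Then $x\in B'$ for a row $B'$ of that type which is outside the
cluster of $B$, and there are at most $K$ possibilities for $B'$. Each of them
satisfies $|B^*\cap B'|<\gamma b$. Indeed, if $B'$ is not a twin of $B$, then
$|B\cap B'|<\eta'b<\gamma b$. If it is a twin, then it is not close and
$y\in B^*\cap B'^*$, so the inequality holds because (ii) fails. Therefore
$$
a_B+d_B\ge c_B-e_B,\qquad a_B\ge c_B^*-e_B,\qquad\text{where}\quad
e_B\eq\frac{w(y,B)}b+4K\gamma=\frac{w(y,B)}b+\frac{\eps^2}C .
$$

Now hit, one by one, the rows $B\in\R_y$ with $c_B^*<\eps/C$ or $w(y,B)>\eps^2b/C$.
Recall that $B\in\R_y$ implies $y\in B^*$. So by \eqref{counts} and \eqref{ignored}
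this costs at most $3\eps I$. Remove these rows from their clusters, leaving the slots
and their classification unchanged. Each remaining row has $e_B\le2\eps c_B^*$, and
hence
\begin{equation}\label{ad}
a_B>0,\qquad a_B(a_B+d_B)\ge(1-2\eps)^2c_B^*\,c_B .
\end{equation}

\textbf{Step 7. Hitting the remaining rows.} Put $\rho\eq2g/(3b)$, so that
$2\gamma/3\le\rho<1$. We activate a random family of slots.

First give each mixed slot an independent Poisson clock of rate $\rho$, and activate
the slot if its clock rings during $[0,1]$. Next consider a cluster $V$. Let
$S\subseteq V$ be the set of its rows that belong to no type of an active mixed slot.
This is the situation of Lemma 2. With probability $m(S)$, activate a random family of
pure slots of this cluster whose types cover $S$. We take this family from Lemma 1,
applied to the traces of the types on $S$ with $\lambda_\sigma=g/b$. Otherwise declare
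that the cluster has \emph{failed}. These choices use a separate independent source of
randomness for each cluster.

A pure slot is activated with probability at most $(g/b)\,\E[m(S)\Phi(S)]\le\rho$, and
a mixed slot with probability at most $\rho$. By activating further slots with
independent coin tosses, we make all these probabilities equal to $\rho$.

Join two slots by an edge if their activations use a common clock or a common cluster
source. The degrees of this graph are bounded in terms of $\Delta$ and $C/\gamma$
alone. Apply Lemma 3 with $\rho_0=2\gamma/3$ and $\delta=\eps\gamma/C^3$. Its
hypothesis on intersections holds if $\eta'/\gamma\le\alpha$, and this is the
requirement on $\eta'$ announced in Step 3. Since $\rho n/g=\frac23s$, the expected
number of points needed to hit all active slots is at most
$$
(1+\eps)\tfrac23s+\eps n_y/C^2 .
$$
The slots do not contain $y$, so all these points can be taken different from $y$. They
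hit the rows of every cluster that has not failed. For each failed cluster we add one
point, as permitted by Step 5. By Lemma 2 and \eqref{ad}, the expected number of failed
clusters is at most
$$
\frac1{3(1-2\eps)^2}\sum_{B:\ y\in B^*}\frac1{c_B^*\,c_B}.
$$

All rows through $y$ have now been hit. Sum over $y\in Y$. A row $B$ occurs in the last
sum for exactly $|B^*|=bc_B^*$ points $y$, so the factor $c_B^*$ cancels. Adding the
costs of all the steps and using \eqref{counts}, we obtain
$$
I\ \le\ \frac23I+\frac b{3(1-2\eps)^2}\sum_{B:\ \eps\le c_B\le C}\frac1{c_B}+O(\eps)I .
$$
Hence $\sum1/|B|\ge(1-O(\eps))I/b^2$, where the sum is over the rows with
$\eps\le c_B\le C$. These rows have $|B|\ge\eps b\ge1/\eps$. Replacing $|B|$ by $|B|+1$
therefore changes the sum by a factor $1-O(\eps)$, and \eqref{weighted} follows.

Theorem 2 is proved. $\square$

\subsection{Proof of Theorem 3}

Here we identify a column with the subset of $[N]$ in which it has ones. Suppose that
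$R(=s)=1/s$. Then there is a sequence of $s$-designs with $t\to\infty$ and
$\log_2t=(1/s+o(1))N$. At the expense of a factor $N+1$ in $t$, we may assume that all
columns of a design have the same weight $w$.

\textbf{The weight.} Let $p_i$ be the fraction of ones in row $i$, and let $U$ be the
union of $s$ independent uniform columns. Given that these columns are distinct, $U$ is
uniform on $\binom ts$ values. So its entropy $H(U)$ satisfies
$$
(1-o(1))N\ \le\ H(U)\ \le\ \sum_{i=1}^Nh\big((1-p_i)^s\big).
$$
Hence $(1-p_i)^s=1/2+o(1)$ for all but $o(N)$ rows, and
$$
w/N\ \to\ Q_s\eq1-2^{-1/s}.
$$

\textbf{The size.} Put $r\eq\lfloor(s+1)/2\rfloor$ and $k\eq\lceil w/r\rceil$. We claim
that
\begin{equation}\label{own}
t\binom wk\ \le\ 4r\binom Nk .
\end{equation}
Suppose not. Call a $k$-subset of $[N]$ \emph{rare} if it lies in at most two columns.
Choose a uniform column $y$, and choose $k$-subsets $P_1,\dots,P_r$ with union $y$ so
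that each $P_j$ is uniformly distributed in $y$. Each $P_j$ is rare with probability
less than $1/(2r)$. So for more than half of the pairs $(y,P_1)$ there are non-rare
sets $P_2,\dots,P_r$ that complete $P_1$ to a cover of $y$. There are more than
$\binom Nk$ such pairs, and therefore two of them, $(y,P_1)$ and $(y',P_1)$, have the
same set $P_1$.

The symmetric difference of $y$ and $y'$ is then covered by at most $2(r-1)\le s-1$
non-rare sets. Each of these lies in a column other than $y$ and $y'$. So the symmetric
difference is covered by exactly $s-1$ columns other than $y$ and $y'$, after adding
arbitrary columns if necessary. Adjoining $y$ or $y'$ to these columns gives two
different $s$-sets with the same union. This contradiction proves \eqref{own}.

\textbf{Comparison.} Letting $N\to\infty$ in \eqref{own}, we get
$$
\frac1s\ \le\ F_s\eq h(Q_s/r)-Q_s\,h(1/r).
$$
But $F_3<0.273<1/3$ and $F_4<0.242<1/4$. For $s\ge5$ we have $r\ge3$ and $s\le2r$. Use
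$\binom Nk/\binom wk\le(N/(w-k))^k$ and $Q_s\le(\ln2)/s$. Since $x\log_2(3/(2x))$
increases for $0<x\le1/2$, we obtain
$$
F_s\le\frac{Q_s}r\log_2\frac3{2Q_s}\le\frac1{sr}\ln\frac{3s}{2\ln2}
\le\frac{\ln(4.33\,r)}{sr}<\frac1s .
$$
In every case we have a contradiction.

Theorem 3 is proved. $\square$

\end{document}
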